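\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\title{IFFT-equivariant quantizations from highest weight vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Sy}{\mathcal{S}_\delta}
\newcommand{\euler}{\mathcal{E}}
\newcommand{\Lt}{L^{t}}
\newcommand{\Lop}{L^{\mathit{op}}}
\newcommand{\Ct}{\mathcal{C}^{t}}
\newcommand{\Cop}{\mathcal{C}^{\mathit{op}}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{abstract}
Boniver and Mathonet computed the spectrum of the Casimir operator of an IFFT-algebra $\g$ acting on symbols, and deduced the existence of equivariant quantizations. We give short proofs of their results, based on one observation: a highest weight vector of $\vee^k\g_{-1}$ is a highest weight vector for the whole of $\g$, both as a constant symbol and as an element of $\vee^k\g$. The first fact gives the eigenvalues. The second shows that all critical shifts are positive. Existence and uniqueness at shift zero follow for all these algebras at once, with no case analysis and no Littlewood--Richardson rule.
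\end{abstract}
\maketitle
\noindent
Math. Classification (AMS 2020): 17B66, 17B10, 22E46.

\section{Introduction}
To quantize, in the sense meant here, is to choose linearly a differential operator with each given principal symbol. No such choice commutes with all diffeomorphisms. Lecomte and Ovsienko~\cite{lo} found that exactly one commutes with the projective vector fields, and with Duval~\cite{dlo} they proved the conformal analogue. For operators from $\lambda$-densities to $\mu$-densities, these statements hold when the \emph{shift} $\delta=\mu-\lambda$ avoids some exceptional values.

Boniver and Mathonet~\cite{bm} extended the theory to the \emph{IFFT-algebras} of Kobayashi and Nagano~\cite{kn}. Their main theorem \cite[Theorem~5]{bm} is a formula for the eigenvalues of the Casimir operator on symbols. They deduce that a quantization exists when $(\lambda,\mu)$ is not \emph{critical} \cite[Theorem~9]{bm}. For a symplectic and an orthogonal series of algebras, they then confine the critical shifts to an explicit set of positive numbers, and prove uniqueness outside that set \cite[Theorem~11, Corollary~13]{bm}. Their proofs expand two Casimir operators in adapted dual bases, compare three invariant forms, solve a triangular system, and apply the Littlewood--Richardson rule twice.

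Later work went towards greater generality. \v Cap and Sou\v cek~\cite{cso} studied Casimir operators on all parabolic geometries, again by an expansion in adapted frames. Quantizations on curved manifolds were built by \v Cap and \v Silhan~\cite{csi} with tractor calculus, and by Mathonet and Radoux~\cite{mr} with Cartan connections. Taking generic existence as an input, Michel~\cite{mi} showed that unique existence fails exactly when some nonzero invariant operator lowers the degree of symbols.

We return to the original setting and ask: \emph{how much can be read off the constant symbols?} Their highest weight vectors turn out to give both the spectrum and the sign of the critical shifts. We prove in this way all the results of~\cite{bm} quoted above, from elementary highest weight theory.

Section~\ref{sec.cas} contains the main theorem. By homogeneity, the Casimir operator has order zero. It is therefore enough to evaluate it on one constant symbol in each component, and Lemma~\ref{lem.hw} provides a symbol on which its value is a textbook formula. No Lie derivative along a quadratic field is computed, and the real case needs no separate discussion. The eigenvalue appears first in the form~\eqref{eq.alpha}, which is classical for induced representations and is also proved in~\cite{cso}. A single trace turns it into the formula of~\cite{bm}.

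Section~\ref{sec.q} deals with quantizations. Obtaining them from Casimir eigenspaces is the idea of~\cite{dlo}. We phrase it as the splitting of an extension, as in~\cite{cso}, and need no formula for the Casimir operator on differential operators. To bound the critical shifts we compare eigenvalues in a tensor product, following~\cite{csi}, by the usual inequality for dominant weights. The point is that, by Lemma~\ref{lem.hw} again, dominance already holds at $\delta=0$. This replaces the combinatorics of~\cite{bm} and covers every algebra, the exceptional ones included. For uniqueness we use the idea, due to Lecomte and Ovsienko \cite{lo,le}, that translations and dilations force an invariant map to be local; we prove what we need of it.

In Section~\ref{sec.ex}, the formulas for the two classical series are obtained by substitution.

\section{Definitions and notations}
Let $V$ be a vector space of dimension $d$ over $\K=\R$ or $\C$. We write $\Gamma(A)$ for the space of maps from $V$ to a finite-dimensional space $A$, smooth if $\K=\R$ and holomorphic if $\K=\C$. A tilde denotes complexification if $\K=\R$, and has no effect if $\K=\C$. We fix $\lambda,\mu\in\K$ and put $\delta=\mu-\lambda$.

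\subsection{Operators and symbols}
A vector field $X$ acts on $\lambda$-densities by $L^\lambda_X=X+\lambda\dv X$, and on differential operators from $\lambda$- to $\mu$-densities by
\[
\Lop_XD=L^\mu_X\circ D-D\circ L^\lambda_X .
\]
The space of symbols is $\Sy=\bigoplus_k\Sy^k$, where $\Sy^k=\Gamma(\vee^kV)$. Its elements are functions $P(x,\xi)$ on $V\times V^*$, polynomial in $\xi$, on which $X$ acts by
\begin{equation}\label{eq.lt}
\Lt_X=\sum_iX^i\partial_i-\sum_{i,j}(\partial_jX^i)\,\xi_i\partial_{\xi_j}+\delta\dv X,
\qquad \partial_i=\frac{\partial}{\partial x^i}.
\end{equation}
We identify the operator $\sum c_a(x)\partial^a$ with the symbol $\sum c_a(x)\xi^a$, so that both $\Lt$ and $\Lop$ act on $\Sy$.

\subsection{The algebras}\label{ss.alg}
Throughout, $\g=\g_{-1}\oplus\g_0\oplus\g_1$ is a simple Lie algebra of vector fields on $V$. Here $\g_{-1}=V$ is the space of constant fields, while the fields in $\g_0$ are linear and those in $\g_1$ are quadratic. Moreover $\g_0=\K\euler\oplus\h_0$, where $\euler=\sum x^i\partial_i$ and $\h_0$ is semisimple and acts irreducibly on $\wt V$. These are the IFFT-algebras considered in~\cite{bm}; by~\cite{bmax}, they are the finite-dimensional graded maximal subalgebras of polynomial vector fields. The Killing form $\beta$ of $\g$ identifies the $\g_0$-module $\g_1$ with $V^*$.

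We let $\g_0$ act on tensors over $V$ through $\ad$. On $\vee^kV$ the field $\euler$ acts as $-k$, so this module is completely reducible and has the same submodules over $\g_0$ and over $\h_0$. By~\eqref{eq.lt},
\begin{equation}\label{eq.euler}
\Lt_{\partial_i}=\partial_i,\qquad \Lt_\euler=\euler+d\delta-k\quad\text{on }\Sy^k .
\end{equation}

Translations preserve $\g$, since $X(\cdot+a)=X+[a,X]+\frac12[a,[a,X]]$ for $a\in V$. In particular, the linear part of $X\in\g$ at any point belongs to $\g_0$. Hence, by~\eqref{eq.lt}, $\Gamma(A)$ is stable under $\Lt_X$ for every submodule $A$ of $\vee^kV$.

\subsection{Quantizations and Casimir operators}
An \emph{equivariant quantization} is a $\g$-module map $Q:(\Sy,\Lt)\to(\Sy,\Lop)$ such that $Q-\mathrm{id}$ strictly lowers the degree in $\xi$. It is automatically bijective. No continuity or locality is assumed.

The Casimir element of a semisimple Lie algebra is $\sum Y_iY_i^*$, where $(Y_i)$ and $(Y_i^*)$ are dual bases for the Killing form. It commutes with the algebra and with all module maps. Over $\C$, in any module, it multiplies a highest weight vector of weight $\nu$ by
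\begin{equation}\label{eq.hw}
\langle\nu,\nu+2\rho\rangle ,
\end{equation}
where $2\rho$ is the sum of the positive roots and $\langle\cdot,\cdot\rangle$ is dual to the Killing form. Indeed, in a basis of Cartan elements and root vectors it reads $\sum H_iH_i^*+\sum_{\theta>0}(H_\theta+2X_{-\theta}X_\theta)$, with $\nu(H_\theta)=\langle\nu,\theta\rangle$; see \cite[\S22]{hum}. We write $\Ct$ and $\Cop$ for the actions of the Casimir element of $\g$ through $\Lt$ and $\Lop$.

\section{Computing the Casimir spectrum}\label{sec.cas}
\subsection{Highest weight vectors}
Fix a Cartan subalgebra $\mathfrak c$ of $\wt\h_0$ and a system of positive roots, with sum $S$. The centralizer of $\euler$ is $\g_0$, so $\C\euler\oplus\mathfrak c$ is a Cartan subalgebra of $\wt\g$. Linear forms on $\mathfrak c$ are extended by $0$ on $\euler$.

As positive roots of $\wt\g$ we take those of $\wt\h_0$ \emph{together with the weights of $\wt V$}. They are the roots that are positive on $H-s\euler$, for $H\in\mathfrak c$ strictly dominant and $s$ large. Thus $2\rho=S+\tau$, where
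\[
\tau(H)=\tr(\ad H|_{\wt V})=-\dv H .
\]
The form $\tau$ vanishes on $\mathfrak c$, because $\h_0$ is semisimple, and $\tau(\euler)=-d$. Since $\g_1\cong V^*$, we have $\beta(\euler,H)=-2\tau(H)$. So $\euler$ is orthogonal to $\mathfrak c$, and
\begin{equation}\label{eq.tau}
\langle\tau,\nu\rangle=-\tfrac12\,\nu(\euler)\qquad\text{for every linear form }\nu .
\end{equation}

\begin{lem}\label{lem.hw}
Let $u\in\vee^k\wt V$ be a highest weight vector for $\wt\g_0$, of weight $m$.
\begin{enumerate}
\item[(a)] Under $\Lt$, the constant symbol $u$ is a highest weight vector for $\wt\g$, of weight $m-\delta\tau$.
\item[(b)] The weight $m$ is dominant for $\wt\g$.
\end{enumerate}
\end{lem}
\begin{proof}
The positive root vectors outside $\wt\h_0$ are constant fields, and these annihilate constant symbols. For $H\in\wt\g_0$, formula~\eqref{eq.lt} gives $\Lt_Hu=H\cdot u+\delta(\dv H)u$. This proves (a).

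Constant fields commute, so they also annihilate $u$ viewed in $\vee^k\wt\g$. Thus $m$ is a highest weight of a finite-dimensional $\wt\g$-module, which proves~(b).
\end{proof}

\subsection{Diagonalizing $\Ct$}
Let $I$ be an irreducible submodule of $\vee^kV$. Choose any highest weight $m$ of $\wt I$ and call $\mu_I$ its restriction to $\mathfrak c$. (If $I$ is real and has an invariant complex structure, it is a summand of $\wt I$, so the weight used in~\cite{bm} is one of these choices.) Let $\beta_0$ be the Killing form of $\wt\h_0$, and $(\cdot,\cdot)$ the dual form on $\mathfrak c^*$. Here is the main theorem.

\begin{thm}\label{thm.main}
The operator $\Ct$ is diagonalizable. On $\Gamma(I)$ it is multiplication by
\begin{equation}\label{eq.alpha}
\alpha_I=\langle m-\delta\tau,\;m-\delta\tau+2\rho\rangle .
\end{equation}
If $\wt\h_0$ is simple, then
\begin{equation}\label{eq.bm}
\alpha_I=\frac{(d\delta-k)(d(\delta-1)-k)}{2d}
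+\frac{\dim\h_0}{2d\,(\mu_V,\mu_V+S)+\dim\h_0}\,(\mu_I,\mu_I+S).
\end{equation}
\end{thm}
\begin{proof}
On $\Sy^k$, write $\Ct=\sum c_a(x)\partial^a$ with $c_a(x)\in\mathrm{End}(\vee^kV)$. By~\eqref{eq.euler}, it commutes with the $\partial_i$ and with $\euler$. The first condition makes the $c_a$ constant. The second forces $c_a=0$ for $a\ne0$, since $[\partial^a,\euler]=|a|\,\partial^a$. So $\Ct$ is a constant endomorphism of $\vee^kV$, applied pointwise.

The kernel of $\Ct-\alpha_I$ in $I$ is an $\h_0$-submodule; note that $\alpha_I\in\K$. By Lemma~\ref{lem.hw}(a) and~\eqref{eq.hw}, it is nonzero after complexification. Hence it is all of $I$, which proves the first two assertions.

Next, $m-\delta\tau=\mu_I+s\tau$ with $s=k/d-\delta$, as one sees on $\mathfrak c$ and on $\euler$. By~\eqref{eq.tau}, $\tau$ is orthogonal to $\mu_I$ and $S$, and $\langle\tau,\tau\rangle=d/2$. Therefore
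\[
\alpha_I=\tfrac d2\,s(s+1)+\langle\mu_I,\mu_I+S\rangle ,
\]
and the first term is that of~\eqref{eq.bm}. If $\wt\h_0$ is simple, then $\beta=\ell\beta_0$ on $\wt\h_0$ for some number $\ell$, and the second term is $(\mu_I,\mu_I+S)/\ell$. To find $\ell$, take the trace of the Casimir element $\sum h_jh_j^*$ of $\wt\h_0$ on $\wt\g=\wt V\oplus\wt V^*\oplus\wt\h_0\oplus\C\euler$:
\[
\ell\dim\h_0=\sum_j\beta(h_j,h_j^*)=2d\,(\mu_V,\mu_V+S)+\dim\h_0 .\qedhere
\]
\end{proof}

\section{Building the quantization}\label{sec.q}
From here on we only use~\eqref{eq.alpha}, so $\wt\h_0$ need not be simple.

\subsection{Trees and existence}
The symbol of a product of operators $A\circ B$ is $\sum_a\frac1{a!}\,\partial_\xi^aA\;\partial_x^aB$. As a field $X\in\g$ has degree at most two, this gives $\Lop_X=\Lt_X+\gamma(X)$ with
\[
\gamma(X)=-\frac12\sum_{i,j,l}(\partial_j\partial_lX^i)\,\xi_i\partial_{\xi_j}\partial_{\xi_l}-\lambda\sum_j(\partial_j\dv X)\,\partial_{\xi_j}.
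\]
Thus $\gamma(X)$ is a contraction with the constant tensor $(\partial_j\partial_lX^i)$. It acts pointwise, vanishes for $X\in\g_{-1}\oplus\g_0$, and defines $\g_0$-module maps $\g_1\otimes\vee^kV\to\vee^{k-1}V$.

We recall the definitions of~\cite{bm}. Fix a decomposition of each $\vee^kV$ into irreducible summands. The \emph{tree} of a summand $I$ has levels $\tree^0(I)=I$ and $\tree^{r+1}(I)=\gamma(\g_1)\tree^r(I)$. Put $B_I=\bigoplus_{r\geq1}\tree^r(I)$. The pair $(\lambda,\mu)$ is \emph{critical} if, for some $I$, the number $\alpha_I$ is an eigenvalue of $\Ct$ on $\Gamma(B_I)$. A \emph{critical shift} is the shift of a critical pair.

\begin{thm}\label{thm.ex}
An equivariant quantization exists for every pair $(\lambda,\mu)$ that is not critical.
\end{thm}
\begin{proof}
The spaces $\Gamma(B_I)$ and $M=\Gamma(I\oplus B_I)$ are stable under $\Lt$ and $\gamma$. Taking the part of top degree therefore gives an exact sequence of $\g$-modules
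\[
0\longrightarrow(\Gamma(B_I),\Lop)\longrightarrow(M,\Lop)\longrightarrow(\Gamma(I),\Lt)\longrightarrow0 .
\]
The endomorphism $F=\Cop-\alpha_I$ of $M$ induces zero on the quotient, by Theorem~\ref{thm.main}. It is bijective on $\Gamma(B_I)$, where it differs from the degree-preserving bijection $\Ct-\alpha_I$ by an operator that lowers the degree. Hence $M=\ker F\oplus\Gamma(B_I)$, and the submodule $\ker F$ maps isomorphically onto $\Gamma(I)$. Define $Q$ on each $\Gamma(I)$ as the inverse of this isomorphism.
\end{proof}

\subsection{Locating the critical shifts}
For irreducible submodules $I\subset\vee^kV$ and $J\subset\vee^lV$, write $J\prec I$ if $r=k-l$ is positive and $J$ is a quotient of the $\g_0$-module $(V^*)^{\otimes r}\otimes I$. Set
\[
\Sigma=\{\delta\in\K:\ \alpha_I=\alpha_J\text{ for some }J\prec I\}.
\]
Since $\tree^r(I)$ is a quotient of $\g_1^{\otimes r}\otimes I$ and $\g_1\cong V^*$, \emph{every critical shift lies in~$\Sigma$}.

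\begin{prop}\label{prop.pos}
Every element of $\Sigma$ has the form
\begin{equation}\label{eq.delta}
\delta=\frac{\langle m-m',\,m+m'+2\rho\rangle}{k-l},
\end{equation}
where $k>l$, $m$ and $m'$ are highest weights of $\vee^k\wt V$ and $\vee^l\wt V$, and $m-m'$ is a sum of $k-l$ weights of $\wt V$. All such numbers are rational and positive.
\end{prop}
\begin{proof}
Let $J\prec I$ and $W=(\wt V^*)^{\otimes(k-l)}$. There are irreducible summands $I'\subset\wt I$ and $J'\subset\wt J$ and a surjective module map $W\otimes I'\to J'$. Let $m$ and $m'$ be their highest weights, and let $u\in I'$ be a highest weight vector.

The identity $w\otimes Yv=Y(w\otimes v)-Yw\otimes v$ shows that $W\otimes u$ generates $W\otimes I'$ under the negative root vectors $Y$ of $\wt\h_0$. So its image generates $J'$ in the same way. The weight $m'$ cannot be reached in $J'$ by lowering, so it is a weight of $W\otimes u$. Thus $m-m'$ is a sum of $k-l$ weights of $\wt V$. By~\eqref{eq.alpha} and~\eqref{eq.tau},
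\[
\alpha_I-\alpha_J=\langle m-m',\,m+m'+2\rho\rangle-(k-l)\,\delta ,
\]
which gives~\eqref{eq.delta}.

The form $\langle\cdot,\cdot\rangle$ is rational on the root lattice. Finally, $m-m'$ is a nonempty sum of positive roots of $\wt\g$, and $m+m'+2\rho$ is strictly dominant by Lemma~\ref{lem.hw}(b). Their product is therefore positive.
\end{proof}

\subsection{Uniqueness}
\begin{lem}\label{lem.un}
If $\delta\notin\Sigma$ and $l<k$, then every $\g$-module map $T:(\Sy^k,\Lt)\to(\Sy^l,\Lt)$ is zero.
\end{lem}
\begin{proof}
Translations preserve $\g$, so the conjugates of $T$ by translations are again module maps. It is therefore enough to show that $\varphi(P)=(TP)(0)$ vanishes for all $P\in\Sy^k$.

Put $r=k-l$. Evaluating $T\Lt_\euler=\Lt_\euler T$ at the origin and using~\eqref{eq.euler}, we see that $\varphi$ vanishes on the image of $\euler-r$. This image contains the symbols that are homogeneous polynomials in $x$ of degree other than $r$. It also contains every $P$ whose $r$-jet at the origin is zero, since
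\[
P=(\euler-r)\int_0^1t^{-r-1}P(tx,\xi)\,dt .
\]
Here the integrand is smooth up to $t=0$ by Taylor's formula (and holomorphic in $x$ if $\K=\C$), and $\euler-r$ turns it into $\frac{d}{dt}\bigl(t^{-r}P(tx,\xi)\bigr)$.

It remains to consider $\varphi$ on the space $\vee^rV^*\otimes I\subset\Gamma(I)$ of symbols homogeneous of degree $r$ in $x$, for $I$ irreducible. There it is a $\g_0$-module map into $\vee^lV$, because linear fields vanish at the origin and the term $\delta\dv X$ is the same on both sides. If its image were nonzero, it would contain an irreducible $J\prec I$. But $\Ct$ commutes with $T$ and acts pointwise, so it equals $\alpha_I$ on this image. Then $\alpha_J=\alpha_I$, contrary to $\delta\notin\Sigma$.
\end{proof}

\begin{thm}\label{thm.eu}
If $\delta\notin\Sigma$, there is exactly one equivariant quantization. This is the case whenever $\delta$ is not a positive rational number, and in particular when $\lambda=\mu$.
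\end{thm}
\begin{proof}
The pair $(\lambda,\mu)$ is not critical, so Theorem~\ref{thm.ex} gives a quantization $Q$. If $Q'$ is another one, then $Q^{-1}Q'-\mathrm{id}$ is an endomorphism of $(\Sy,\Lt)$ that strictly lowers the degree. Its components vanish by Lemma~\ref{lem.un}. The last assertion follows from Proposition~\ref{prop.pos}.
\end{proof}

We do not claim that existence or uniqueness fails at every point of $\Sigma$. For an exact criterion, see~\cite{mi}.

\section{Examples}\label{sec.ex}
\subsection{The symplectic and orthogonal series}
Let $\g_0=\mathit{gl}(n,\K)$, with diagonal weights $\varepsilon_1,\dots,\varepsilon_n$. We treat the following two cases together, by means of an integer $N$.
\[
\begin{array}{c|c|c|c}
\g & V & \text{weights of }V & N\\ \hline
\mathit{sp}(2n,\K),\ n\geq1 & \vee^2\K^n & \varepsilon_i+\varepsilon_j,\ i\leq j & n+1\\
\mathit{so}(n,n,\K),\ n\geq3 & \wedge^2\K^n & \varepsilon_i+\varepsilon_j,\ i<j & n-1
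\end{array}
\]
The positive roots of $\wt\h_0$ are the $\varepsilon_i-\varepsilon_j$ with $i<j$. Summing over the roots gives
\[
\tau=N\sum_i\varepsilon_i,\qquad 2\rho=\sum_i(N+n+1-2i)\,\varepsilon_i,\qquad
\beta(H,H)=4N\sum_i\varepsilon_i(H)^2 .
\]
So the $\varepsilon_i$ are orthogonal and $\langle\varepsilon_i,\varepsilon_i\rangle=1/(4N)$.

Call $\vec k=(k_1,\dots,k_n)$ \emph{admissible of degree $k$} if $\sum k_i\varepsilon_i$ is a highest weight of $\vee^k\wt V$; then $\sum k_i=2k$. The admissible $\vec k$ are the Ferrers diagrams with rows of even length in the symplectic case, and with columns of even length in the orthogonal case \cite[Theorems~5.2.9 and~5.2.11]{gw}. This description makes the formulas below explicit, but their proofs do not use it.

\subsection{Eigenvalues and critical shifts}
With $m=\sum k_i\varepsilon_i$, formula~\eqref{eq.alpha} becomes
\[
\alpha(\vec k)=\frac{nN}{4}\,\delta(\delta-1)-k\delta+\frac{N+n+1}{2N}\,k+\frac1{4N}\sum_ik_i(k_i-2i).
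\]
The coefficient $\frac{N+n+1}{2N}$ equals $1$ in the symplectic case and $\frac n{n-1}$ in the orthogonal case.

\begin{cor}\label{cor.ex}
Every critical shift has the form
\[
\frac{N+n+1}{2N}+\frac{\sum_i(k_i-l_i)(k_i+l_i-2i)}{4N(k-l)},
\]
where $\vec k$ and $\vec l$ are admissible of degrees $k>l$ and $k_i\geq l_i$ for all $i$. These numbers are positive. For every other shift, including $0$, there is exactly one equivariant quantization.
\end{cor}
\begin{proof}
The number displayed is~\eqref{eq.delta} for $m=\sum k_i\varepsilon_i$ and $m'=\sum l_i\varepsilon_i$. The weights of $V$ have nonnegative coordinates, so by Proposition~\ref{prop.pos} every element of $\Sigma$ arises with $k_i\geq l_i$ for all $i$. Multiplied by $4N(k-l)$, the number becomes
\[
\sum_i(k_i-l_i)(k_i+l_i+N+n+1-2i)\;\geq\;\sum_i(k_i^2-l_i^2)\;>\;0 .
\]
Theorem~\ref{thm.eu} gives the last assertion.
\end{proof}

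The orthogonal case $n=2$, which is allowed in~\cite{bm}, is covered as well. There $\mathit{so}(2,2,\K)$ acts on the line $V$ through its quotient $\mathit{sp}(2,\K)$, and both versions of the formula in Corollary~\ref{cor.ex} give the numbers $(k+l+1)/2$.

\end{document}
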